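\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\widehat{\mathbb{B}}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\fkT}{\mathfrak{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pa}{\partial}
\newcommand{\gge}{\geqslant}
\newcommand{\lle}{\leqslant}
\newcommand{\la}{\lambda}
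\newcommand{\Yone}{\mathrm{Y}(\mathfrak{gl}_{1|1})}

\begin{document}

\title[XXX spin chains on arbitrary tensor products]{The Bethe algebra of the $\gl_{1|1}$ XXX spin chain on arbitrary tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the action of the $\gl_{1|1}$ XXX transfer matrices on every tensor product of irreducible evaluation modules, with no condition on the weights, the evaluation points, or the diagonal twist. Lu and Mukhin described the Bethe algebra for cyclic tensor products of polynomial modules and expected the same answer for arbitrary tensor products, apart from one exceptional case. We show that their answer holds exactly when the highest weight data do not interlace. This includes all cyclic tensor products. In general the Bethe algebra is a ring of invariants in a deformed De Concini--Procesi algebra, and we compute its dimension. We also prove that the Bethe ansatz is complete if and only if the tensor product is cyclic. In the exceptional case we confirm, for cyclic tensor products, that the Bethe ansatz gives exactly the eigenvectors outside the image of the creation operator, and we construct all the others.
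\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric spin chains go back to Kulish and Sklyanin \cite{KS,K}. The smallest of them is associated to $\gl_{1|1}$. Its Bethe ansatz equations amount to one polynomial equation in one variable, and for generic parameters the roots of this polynomial give the whole spectrum. For special parameters the transfer matrices are not diagonalizable. One then wants to know the commutative algebra they generate, called the Bethe algebra, and its action on the space of states.

Consider a tensor product $L=\bigotimes_{s=1}^kL_{\la^{(s)}}(b_s)$ of two-dimensional irreducible evaluation modules of the super Yangian $\Yone$, and an invertible twist $Q=\mathrm{diag}(q_1,q_2)$. Set
\beq\label{eq data}
\alpha_s=b_s-\la_1^{(s)},\qquad \beta_s=b_s+\la_2^{(s)},\qquad
\gamma(x)=q_1\prod_{s=1}^k(x-\alpha_s)-q_2\prod_{s=1}^k(x-\beta_s),
\eeq
and $n=\sum_s(\beta_s-\alpha_s)$. If $q_1\ne q_2$, let $\mc L=L$ and $K=k$. If $q_1=q_2$, let $\mc L$ be the space of singular vectors and $K=k-1$. Lu and Mukhin \cite[Theorems 4.9 and 4.11]{LM} treated the case where all weights are polynomial and $L$ is generated by its vacuum vector. They proved that on the $l$-th weight subspace $\mc L_l$ the Bethe algebra acts as the regular representation of
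\beq\label{eq LM}
\C[w_1,\dots,w_K]^{\fkS_l\times\fkS_{K-l}}\Big/\Big\langle c\prod_{i=1}^K(x-w_i)-\gamma(x)\Big\rangle ,
\eeq
where $c$ is the leading coefficient of $\gamma$. Related descriptions were later obtained for $\gl_{m|n}$ chains of vector representations \cite{CLV} and for $\gl_{1|1}$ Gaudin models with polynomial weights \cite{L}.

The introduction of \cite{LM} states two expectations. The first is that \eqref{eq LM} remains valid for arbitrary tensor products, outside the \emph{exceptional case} $q_1=q_2$, $n=0$. The second is that in the exceptional case the Bethe ansatz describes the eigenvectors which are not in the image of $e_{21}$, c.f.\ \cite[Section 8.3]{HMVY}. We settle both, and we find what replaces \eqref{eq LM} when it fails. The results are as follows.

\medskip

We say that $L$ is \emph{interlacing} if for some $s_1<s_2<s_3<s_4$ one has
\beq\label{eq interlace}
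\alpha_{s_1}=\beta_{s_2}=\alpha_{s_3}=\beta_{s_4}\qquad\text{or}\qquad \beta_{s_1}=\alpha_{s_2}=\beta_{s_3}=\alpha_{s_4}.
\eeq
Outside the exceptional case and for $0<l<K$, the Bethe algebra of $\mc L_l$ is given by \eqref{eq LM} if and only if $L$ is not interlacing, see Theorem \ref{thm criterion}. Cyclic tensor products are never interlacing. Hence the theorems of \cite{LM} hold for all complex weights, and in particular for all finite-dimensional irreducible $\Yone$-modules. They fail for $\C^{1|1}(0)\otimes\C^{1|1}(1)\otimes\C^{1|1}(0)\otimes\C^{1|1}(1)$.

In general, a simple combinatorial rule factors $\gamma$ as $d_1d_2\cdots d_r$, where $d_{i+1}$ divides $d_i$. The space $\mc L_l$ is a direct sum of tensor products of algebras \eqref{eq LM}, one for each $d_i$, see Theorem \ref{thm module}. The Bethe algebra is the ring of $\fkS_l\times\fkS_{K-l}$-invariants in the algebra with generators $w_1,\dots,w_K$ and relations
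\[
d_{s+1}(x)\cdots d_r(x)\quad\text{divides}\quad\prod_{i\in I}(x-w_i)\qquad\text{whenever }|I|=K-s,
\]
see Theorem \ref{thm algebra}. The relation with $s=0$ is the one in \eqref{eq LM}.

\medskip

In the exceptional case the degree of $\gamma$ drops. If $\gamma\ne0$, all of the above stays true once the missing roots are placed at infinity. The eigenvectors in the image of $e_{21}$ are exactly those with a Bethe root at infinity. For cyclic $L$ the other eigenvectors are exactly the Bethe vectors, see Theorem \ref{thm BA}. The same theorem shows that outside the exceptional case the Bethe ansatz is complete if and only if $L$ is cyclic. Completeness was known for irreducible $L$, provided that the weights are polynomial or that $\gamma$ has simple roots, see \cite[Theorems 2.9 and 2.11]{LM} and \cite{HLM}. Theorem \ref{thm module} also covers the most degenerate case $\gamma=0$.

Two questions are left open. For $\gamma=0$ we give the action of all transfer matrices, but not a presentation of the algebra they generate. For interlacing $L$ we identify each eigenspace with the dual of an explicit algebra, but we have no closed formula for its dimension.

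\medskip

The proofs rest on one formula: all transfer matrices are exterior powers built from a single $k\times k$ matrix pencil, see Proposition \ref{prop transfer}. That a transfer matrix acts linearly on free fermions is a classical idea \cite{SML}, and free fermions were used for an alternating $\gl_{1|1}$ chain in \cite{GRS}. We combine our formula with Kronecker's classification of pencils and with the description of exterior powers due to Gatto \cite{Ga} and Laksov--Thorup \cite{LT}. For $\gamma=x^K$ the relations displayed above are those of De Concini--Procesi and Tanisaki \cite{DP,T} for the cohomology of a Springer fiber. Our treatment of them adapts \cite{GP,BG}.

\medskip

Section \ref{sec notation} collects notation. The pencil is introduced in Section \ref{sec pencil}. The main theorems are stated in Section \ref{sec main}. Those on the Bethe algebra are proved in Section \ref{sec proof}, and the one on Bethe vectors in Section \ref{sec BV}.

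\section{Notation}\label{sec notation}

\subsection{Tensor products}
We use the conventions of \cite[Section 2]{LM}. The super Yangian $\Yone$ is generated by the coefficients of series $T_{ij}(x)$, $i,j=1,2$, of parity $|i|+|j|$, where $|1|=\bar0$ and $|2|=\bar1$. The coproduct is $T_{ij}(x)\mapsto\sum_pT_{pj}(x)\otimes T_{ip}(x)$.

Let $\la=(\la_1,\la_2)\in\C^2$ with $\la_1+\la_2\ne0$. The irreducible $\gl_{1|1}$-module $L_\la$ has a basis $v_\la$, $e_{21}v_\la$, where $v_\la$ is even, $e_{12}v_\la=0$, and $e_{ii}v_\la=\la_iv_\la$. In the evaluation module $L_\la(b)$ we have
\[
T_{ji}(x)=\delta_{ij}+(-1)^{|i|}\frac{e_{ij}}{x-b}.
\]
We write $\C^{1|1}(b)$ for $L_{(1,0)}(b)$.

Throughout, $L=\bigotimes_{s=1}^kL_{\la^{(s)}}(b_s)$ with $k\gge1$, and $\alpha_s$, $\beta_s$, $\gamma$ are given by \eqref{eq data}. Set
\[
h_s=\beta_s-\alpha_s\ne0,\qquad \varphi(x)=\prod_s(x-\alpha_s),\qquad\psi(x)=\prod_s(x-\beta_s),\qquad\chi(x)=\prod_s(x-b_s).
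\]
Every finite-dimensional irreducible $\Yone$-module of dimension greater than one has this form up to a one-dimensional factor \cite{Z}. So we also cover tensor products of such modules.

Let $|0\rangle=\bigotimes_sv_{\la^{(s)}}$ be the vacuum vector. Denote by $L_l$ the subspace of weight $\sum_s\la^{(s)}-(l,-l)$ and by $L^\sing$ the kernel of $e_{12}$. The module $L$ is \emph{cyclic} if it is generated by $|0\rangle$. By \cite[Lemma 2.1]{LM},
\beq\label{eq cyclic}
L\text{ is cyclic}\quad\Longleftrightarrow\quad\beta_i\ne\alpha_j\text{ for all }i<j.
\eeq
In particular, a cyclic $L$ is not interlacing. It also has $\gamma\ne0$, because $\beta_1$ is not a root of $\varphi$.

\subsection{Bethe algebra}
Let $\fkT_p^Q(x)$, $p\gge1$, be the transfer matrix associated to the $p$-th anti-symmetrizer, see \cite[Section 6.1]{LM}. The first one is
\[
\mc T_Q(x)=q_1T_{11}(x)-q_2T_{22}(x).
\]
The \emph{Bethe algebra} is the unital algebra generated by the coefficients of all $\fkT^Q_p(x)$. About the higher transfer matrices we need only the identity \cite[Theorem 6.10]{LM}
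\beq\label{eq fusion}
\fkT^Q_p(x)\prod_{i=1}^{p-1}\big(1-\Ber^Q(x-i)\big)=\prod_{i=0}^{p-1}\mc T_Q(x-i).
\eeq
Here $\Ber^Q(x)$ is the quantum Berezinian. It is central and acts on $|0\rangle$ by $q_1\varphi(x)/(q_2\psi(x))$. Hence it acts on $L$ by this scalar. Indeed, this is clear for cyclic $L$ and follows for all $L$ by continuity in $b_s$.

If $\gamma\ne0$, then \eqref{eq fusion} shows that the image of the Bethe algebra in $\End(L)$ is generated by the coefficients of $\mc T_Q(x)$. So it agrees with the image of the Bethe algebra as defined in \cite[Section 4.3]{LM}.

\subsection{Bethe ansatz}
For $y(x)=\prod_{i=1}^l(x-t_i)$, the \emph{Bethe vector} is
\[
\bB(y)=\prod_{i=1}^l\chi(t_i)\prod_{i<j}\frac1{t_j-t_i+1}\;T_{12}(t_1)\cdots T_{12}(t_l)|0\rangle .
\]
It is a symmetric polynomial in $t_1,\dots,t_l$, see Lemma \ref{lem BV}. It is \emph{on-shell} if $y$ divides $\gamma$. As in \cite{LM}, the Bethe ansatz is \emph{complete} if two conditions hold. First, all on-shell Bethe vectors are non-zero. Second, every eigenvector of $\mc T_Q(x)$, in $L$ for $q_1\ne q_2$ and in $L^\sing$ for $q_1=q_2$, is proportional to one of them.

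\section{The pencil $M(x)$}\label{sec pencil}

\subsection{Definition of $M(x)$}
Let $W$ be a vector space with basis $\xi_1,\dots,\xi_k$, and let $\pa_s=\pa/\pa\xi_s$ be the odd derivations of the exterior algebra $\Lambda W$. Identify $L$ with $\Lambda W$ so that $|0\rangle=1$, and so that $e_{21}$ and $e_{12}$ act in the $s$-th factor as $h_s\xi_s$ and $\pa_s$. Then
\[
L_l=\Lambda^lW,\qquad L^\sing=\Lambda W^0,\qquad\text{where }W^0=\Big\{\sum_sa_s\xi_s\ \Big|\ \sum_sa_s=0\Big\}.
\]
By the formula for the coproduct, $\chi(x)T_{ij}(x)$ acts as the entry $\sL_{ji}(x)$ of the matrix product
\[
\sL(x)=\sL^{(1)}(x)\cdots\sL^{(k)}(x),\qquad
\sL^{(s)}(x)=\begin{pmatrix}x-\alpha_s-\xi_s\pa_s&\pa_s\\-h_s\xi_s&x-\beta_s-\xi_s\pa_s\end{pmatrix}.
\]

For $c=(c_0,\dots,c_k)\in\C^{k+1}$, set
\[
\widetilde M(x)c=\sum_{s=1}^k\big((x-\alpha_s)c_s-(x-\beta_s)c_{s-1}\big)\xi_s\in W.
\]
Let $M(x):U\to W$ be the restriction of $\widetilde M(x)$ to $U=\{c\mid q_1c_0=q_2c_k\}$. In the coordinates $c_1,\dots,c_{k-1},c_k/q_1$ on $U$, the matrix of $M(x)$ is bidiagonal apart from one corner entry, and
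\[
\det M(x)=\gamma(x).
\]
Denote by $E$ the coefficient of $x$ in $M(x)$. It is invertible if $q_1\ne q_2$. If $q_1=q_2$, then $\im E=W^0$.

\subsection{Transfer matrices}
\begin{lem}\label{lem exchange}
Let $c\in\C^{k+1}$, $w=\widetilde M(x)c$, and $w'=\widetilde M(x-1)c$. Regard $w$, $w'$ as operators of left multiplication. Then
\[
\sL(x)\begin{pmatrix}w&c_k\\0&-w\end{pmatrix}=\begin{pmatrix}w'&c_0\\0&-w'\end{pmatrix}\sL(x).
\]
\end{lem}
\begin{proof}
Write $w=\sum w_s\xi_s$ and $w'=\sum w'_s\xi_s$. Fix $s$ and put $X=x-\alpha_s$, $Y=x-\beta_s$, $\nu=\xi_s\pa_s$. Then
\[
h_s=X-Y,\qquad w_s=Xc_s-Yc_{s-1},\qquad w'_s=(X-1)c_s-(Y-1)c_{s-1}.
\]
Using $\nu\xi_s=\xi_s$, $\xi_s\nu=0$, and $\pa_s\xi_s=1-\nu$, we find
\begin{align*}
\sL^{(s)}\begin{pmatrix}w_s\xi_s&c_s\\0&-w_s\xi_s\end{pmatrix}
&=\begin{pmatrix}(X-1)w_s\xi_s&Yc_{s-1}(1-\nu)+(X-1)c_s\nu\\0&-Yw'_s\xi_s\end{pmatrix}\\
&=\begin{pmatrix}w'_s\xi_s&c_{s-1}\\0&-w'_s\xi_s\end{pmatrix}\sL^{(s)}.
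\end{align*}
For $j\ne s$ the matrix $\mathrm{diag}(\xi_j,-\xi_j)$ commutes with $\sL^{(s)}$. Now apply these relations for $s=k,k-1,\dots,1$.
\end{proof}

For a square pencil $M(x)$ with target space $W$, define an operator on $\Lambda W$ by
\beq\label{eq T}
\bT_M(x,z)=\det M(x)\cdot\Lambda\big(M(z)M(x)^{-1}\big).
\eeq
The entries of $\det M(x)\cdot\Lambda^l(M(x)^{-1})$ are, up to sign, minors of $M(x)$. Hence $\bT_M(x,z)$ is polynomial in the entries of $M(x)$ and $M(z)$, and it makes sense even if $\det M(x)=0$. We have $\bT_{M\oplus M'}=\bT_M\otimes\bT_{M'}$. For constant invertible matrices $P$ and $P'$,
\beq\label{eq equiv}
\bT_{PMP'}=\det(PP')\,\Lambda(P)\,\bT_M\,\Lambda(P)^{-1}.
\eeq
We write $\bT(x,z)$ for the operator attached to the pencil of $L$.

\begin{prop}\label{prop transfer}
On $L$ we have, for all $p\gge1$,
\[
\fkT^Q_p(x)=\frac{\bT(x,x-p)}{\chi(x)}\prod_{i=1}^{p-1}\frac{-q_2\psi(x-i)}{\chi(x-i)}.
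\]
The image of the Bethe algebra in $\End(L)$ is generated by the coefficients of $\bT(x,z)$.
\end{prop}
\begin{proof}
By continuity in $q_1$ it suffices to prove the formula for $\gamma\ne0$. The diagonal entries in Lemma \ref{lem exchange} read
\[
\sL_{11}w=w'\sL_{11}+c_0\sL_{21},\qquad\sL_{22}w=w'\sL_{22}+c_k\sL_{21}.
\]
Hence $\mc T_Q(x)w=w'\mc T_Q(x)$ for $c\in U$. For generic $x$ every $w\in W$ arises in this way, and $w'=M(x-1)M(x)^{-1}w$. Since $\chi(x)\mc T_Q(x)1=\gamma(x)$, we obtain the case $p=1$. Multiplying the resulting formulas gives
\[
\prod_{i=0}^{p-1}\chi(x-i)\mc T_Q(x-i)=\bT(x,x-p)\prod_{i=1}^{p-1}\gamma(x-i).
\]
The general case now follows from \eqref{eq fusion}, because $1-\Ber^Q=-\gamma/(q_2\psi)$ on $L$. The last statement follows by interpolation, as $\bT(x,x-p)$ is a polynomial in $p$.
\end{proof}

\subsection{Invariant factors}\label{sec factors}
Fix $a\in\C$. For $s=1,\dots,k$, write the letter $\alpha$ if $\alpha_s=a$, the letter $\beta$ if $\beta_s=a$, and nothing otherwise. Close the resulting word into a circle. A \emph{run} is a maximal block of equal consecutive letters. As long as there are at least four runs, do the following:
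\begin{quote}
choose a shortest run, record its length $o$, and erase it together with the $o$ letters that follow it.
\end{quote}
Arrange the recorded numbers as $\nu_2(a)\gge\nu_3(a)\gge\cdots$ and continue this sequence by zeros. Define
\[
d_i(x)=\prod_{a\in\C}(x-a)^{\nu_i(a)}\quad(i\gge2),\qquad d_1(x)=\frac{\gamma(x)}{d_2(x)d_3(x)\cdots}.
\]
Let $r\gge1$ be the least number such that $d_{r+1}=1$. By \eqref{eq interlace}, $r=1$ if and only if $L$ is not interlacing.

This rule is the soliton decomposition in the periodic box-ball system, see e.g.\ \cite{YYT}. A relation between the box-ball system and Smith forms of bidiagonal matrices was found in \cite{KT}.

\begin{lem}\label{lem smith}
The Smith normal form of $M(x)$ is $\mathrm{diag}(1,\dots,1,d_r,\dots,d_1)$, up to a constant factor in the last entry. In particular, the $d_i$ do not depend on any choices, and $d_1$ is a polynomial divisible by $d_2$.
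\end{lem}
\begin{proof}
We may assume $k\gge2$. The non-zero entries of $M(x)$ form a cycle in which consecutive entries share a row or a column. Along this cycle they are non-zero multiples of
\[
x-\beta_1,\quad x-\alpha_1,\quad x-\beta_2,\quad\dots,\quad x-\alpha_k .
\]
We work over the local ring of $\C[x]$ at $a$. Consider any $p\times p$ matrix of this cyclic shape, $p\gge2$, whose entries have orders $o_1,\dots,o_{2p}$. Attach to it the circular word $\beta^{o_1}\alpha^{o_2}\cdots\alpha^{o_{2p}}$. For $M(x)$ this is the word defined above.

Choose an entry of minimal order $o_i$ and use it to clear its row and column. This splits off the next invariant factor $(x-a)^{o_i}$. If $p>2$, the remaining matrix has the same shape, with the entries number $i-1$, $i$, $i+1$ replaced by one entry of order $o_{i-1}-o_i+o_{i+1}$. For $o_i=0$ the word does not change. For $o_i>0$ the $o_j$ are the lengths of the runs, and we have performed one step of the rule.

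If $p=2$, a $1\times1$ matrix remains. In this case the word has four runs if $o_i>0$, and at most two runs otherwise. Thus the rule produces the first $k-1$ invariant factors. The last one is determined by $\det M=\gamma$.
\end{proof}

\section{Main theorems}\label{sec main}

\subsection{The algebras $\mc O_{N,l}(d)$}\label{sec O}
Let $0\lle l\lle N$ and let $d(x)$ be a polynomial of degree at most $N$, possibly zero. Set $f(x)=\sum_{i=0}^lf_ix^i$ and $g(x)=\sum_{i=0}^{N-l}g_ix^i$. Define
\[
\mc R_{N,l}(d)=\C[f_0,\dots,f_l,g_0,\dots,g_{N-l}]\big/\langle f(x)g(x)-d(x)\rangle,
\]
where the ideal is generated by the coefficients. Grade this algebra by $\deg f_i=1$, $\deg g_i=-1$. Let $\mc R^j_{N,l}(d)$ be the component of degree $j$, and put
\[
\mc O_{N,l}(d)=\mc R^0_{N,l}(d).
\]
The algebra $\mc O_{N,l}(d)$ is generated by the coefficients of $g(x)f(z)$.

Suppose $d\ne0$ and choose $x_0$ with $d(x_0)\ne0$. Then $f(x_0)$ is a unit of degree one. Hence every $\mc R^j_{N,l}(d)$ is isomorphic to the regular representation of $\mc O_{N,l}(d)$.

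If $\deg d=N$, then $f_l$ is such a unit too. Setting $f_l=1$ identifies $\mc O_{N,l}(d)$ with the algebra \eqref{eq LM} for $K=N$ and $\gamma=d$. If $\deg d<N$, substitute $x^lf(x_0+1/x)$ for $f$ and $x^{N-l}g(x_0+1/x)$ for $g$. This gives
\beq\label{eq mobius}
\mc O_{N,l}(d)\cong\mc O_{N,l}(d^*),\qquad d^*(x)=x^Nd(x_0+1/x),\qquad\deg d^*=N.
\eeq
So $\mc O_{N,l}(d)$ is the algebra \eqref{eq LM} with $N-\deg d$ roots at infinity. For every $d\ne0$ it is a complete intersection of dimension $\binom Nl$, hence a Frobenius algebra, see \cite[Section 3]{MTV}.

\subsection{The algebra $\mc C(\bm d)$}
Let $\bm d=(d_1,\dots,d_r)$ be non-zero polynomials such that $d_{i+1}$ divides $d_i$. Let $K=\sum_i\deg d_i$, and set $d_i=1$ for $i>r$. For $s\gge0$ and $I\subset\{1,\dots,K\}$, put
\[
\Delta_s(x)=d_{s+1}(x)d_{s+2}(x)\cdots,\qquad w_I(x)=\prod_{i\in I}(x-w_i).
\]
Let $J(\bm d)\subset\C[w_1,\dots,w_K]$ be the ideal generated by the coefficients of the remainders of $w_I(x)$ modulo $\Delta_{K-|I|}(x)$, for all $I$. The group $\fkS_K$ acts on the algebra
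\[
\mc C(\bm d)=\C[w_1,\dots,w_K]/J(\bm d).
\]

\subsection{Main theorems for the Bethe algebra}
From now on $\mc L$ denotes one of two spaces:
\[
\mc L=L,\quad K=k\quad(\text{any }Q),\qquad\text{or}\qquad\mc L=L^\sing,\quad K=k-1\quad(q_1=q_2).
\]
For $0\lle l\lle K$, let $\mc L_l=\mc L\cap L_l$, and let $\mc B_l$ be the image of the Bethe algebra in $\End(\mc L_l)$. Take $d_1,\dots,d_r$ from Section \ref{sec factors} and set
\[
k_i=\deg d_i\quad(i\gge2),\qquad k_1=K-k_2-\dots-k_r.
\]
Then $\deg d_1\lle k_1$. If $\gamma=0$, we also set
\beq\label{eq m}
m=K-\deg\gcd(\ell_1,\dots,\ell_k),\qquad\ell_s(x)=\prod_{i<s}(x-\alpha_i)\prod_{i>s}(x-\beta_i).
\eeq

By Proposition \ref{prop transfer}, the next theorem gives the action of all transfer matrices.

\begin{thm}\label{thm module}
Let $L$ and $Q$ be arbitrary.
\begin{enumerate}
\item If $\gamma\ne0$, there is an isomorphism of vector spaces
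\beq\label{eq module}
\mc L_l\cong\bigoplus_{\substack{l_1+\dots+l_r=l\\0\lle l_i\lle k_i}}\mc O_{k_1,l_1}(d_1)\otimes\dots\otimes\mc O_{k_r,l_r}(d_r)
\eeq
under which $\bT(x,z)$ is the multiplication by $\prod_{i=1}^rg^{(i)}(x)f^{(i)}(z)$. Here $f^{(i)}$, $g^{(i)}$ are the polynomials $f$, $g$ of the $i$-th factor.
\item If $\gamma=0$ and $m\gge1$, the same holds with the first factor replaced by $\mc R^{m-l_1}_{k_1,l_1}(0)$.
\item If $\gamma=0$ and $m=0$, then $\mc L=L^\sing$ and $\bT(x,z)$ vanishes on $\mc L$.
\end{enumerate}
\end{thm}

Denote by $\mu_j=\#\{i\mid k_i\gge j\}$, $j=1,\dots,k_1$, the conjugate partition. Let $\Mult_a(y)$ be the multiplicity of $a$ as a root of $y$.

\begin{thm}\label{thm algebra}
Suppose $\gamma\ne0$ and set $\epsilon=K-\deg\gamma$.
\begin{enumerate}
\item If $\epsilon=0$, then $\mc B_l\cong\mc C(\bm d)^{\fkS_l\times\fkS_{K-l}}$. Under this isomorphism $\bT(x,z)$ corresponds to $c\prod_{i>l}(x-w_i)\prod_{i\lle l}(z-w_i)$, where $c$ is the leading coefficient of $\gamma$.

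If $\epsilon>0$, choose $x_0$ with $\gamma(x_0)\ne0$. Then the same holds after replacing each $d_i(x)$ by $x^{k_i}d_i(x_0+1/x)$, the number $c$ by $\gamma(x_0)$, and $\bT(x,z)$ by $x^{K-l}z^l\,\bT(x_0+1/x,x_0+1/z)$.
\item We have
\[
\sum_{l=0}^K(\dim\mc B_l)\,q^l=\prod_{j=1}^{k_1}(1+q+\dots+q^{\mu_j}).
\]
\item The eigenvalues of $\bT(x,z)$ on $\mc L_l$ are the polynomials $\gamma(x)y(z)/y(x)$, where $y$ is a monic divisor of $\gamma$ and $l-\epsilon\lle\deg y\lle l$. The generalized eigenspace associated to $y$ has dimension
\[
\binom{\epsilon}{l-\deg y}\prod_{a\in\C}\binom{\Mult_a(\gamma)}{\Mult_a(y)}.
\]
\item The eigenspace associated to $y$ is dual to the quotient of the algebra \eqref{eq module} by the coefficients of $\prod_ig^{(i)}(x)f^{(i)}(z)-\gamma(x)y(z)/y(x)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm criterion}
Suppose $\gamma\ne0$ and $0<l<K$. The following are equivalent.
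\begin{enumerate}
\item The tensor product $L$ is not interlacing.
\item The algebra $\mc B_l$ is isomorphic to $\mc O_{K,l}(\gamma)$.
\item The $\mc B_l$-module $\mc L_l$ is isomorphic to the regular representation.
\item Every eigenspace of $\mc B_l$ in $\mc L_l$ has dimension one.
\item The algebra $\mc B_l$ is a maximal commutative subalgebra of $\End(\mc L_l)$.
\end{enumerate}
In particular, these properties hold for all cyclic $L$.
\end{thm}

Theorems \ref{thm module}--\ref{thm criterion} are proved in Section \ref{sec proof}.

\subsection{Main theorem for the Bethe ansatz}
Define $\omega_1,\dots,\omega_k\in W$ by
\[
\omega(t)=-\chi(t)T_{12}(t)|0\rangle=\sum_{i=1}^k\omega_it^{k-i}.
\]
Products of vectors below are taken in $\Lambda W=L$.

\begin{thm}\label{thm BA}
Suppose $\gamma\ne0$, and let $y$ denote a monic divisor of $\gamma$.
\begin{enumerate}
\item The vector $\bB(y)$ is non-zero if and only if $y$ has no root $a$ such that $\beta_i=a=\alpha_j$ for some $i<j$.
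\item Outside the exceptional case, the Bethe ansatz is complete if and only if $L$ is cyclic.
\item Let $q_1=q_2$. An eigenvector in $L_l$ associated to $y$ lies in $e_{21}L$ if and only if $\deg y<l$.
\item Let $q_1=q_2$ and let $L$ be cyclic. Up to scalars, the weight eigenvectors of $\mc T_Q(x)$ in $L$ are the non-zero vectors
\[
\omega_1\cdots\omega_j\,\bB(y),\qquad 0\lle j\lle k-\deg\gamma .
\]
Such a vector is singular if and only if $j<k-\deg\gamma$. It lies in $e_{21}L$ if and only if $j>0$. Thus the on-shell Bethe vectors give exactly the weight eigenvectors outside $e_{21}L$.
\end{enumerate}
\end{thm}

Theorem \ref{thm BA} is proved in Section \ref{sec BV}.

\begin{eg}
Let $L=\C^{1|1}(0)\otimes\C^{1|1}(1)\otimes\C^{1|1}(0)\otimes\C^{1|1}(1)$ and $q_1=q_2=1$. Then $\gamma=4x^3$ and the word at $a=0$ is $\beta\alpha\beta\alpha$. So $d_1=4x^2$ and $d_2=x$. The Bethe algebra of $L_1^\sing$ is $\C[w]/\langle w^2\rangle$, whereas \eqref{eq LM} gives $\C[w]/\langle w^3\rangle$. The only eigenspace is spanned by $\xi_2-\xi_3$ and $\xi_4-\xi_1$.

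For larger interlacing chains the eigenspaces are cut out by the shuffle equations, whose ranks are tabulated in small dimensions in \cite{HNSS}.
\end{eg}

\begin{eg}
Let $(\alpha_s)=(1,2,3,4)$, $(\beta_s)=(3,4,1,2)$, $q_1=q_2$, and $\mc L=L$. Then $\gamma=0$, $r=1$, and $m=2$. Hence $L_2$ is the regular representation of $\mc O_{4,2}(0)$. This algebra is graded by the degree in the $f_i$, and its component of degree one has dimension $9-5=4$. On the other hand, $g(x)f(x-1)=-g(x)f'(x)+g(x)f_2$ has degree at most two in $x$, because $f_2g_2=0$. So for $\gamma=0$ the first transfer matrix need not generate the Bethe algebra.
\end{eg}

\section{Proof of main theorems}\label{sec proof}

\subsection{The standard pencils}
Let $1\lle m\lle N$ and let $S=\C[\delta_0,\dots,\delta_N]$ be a polynomial ring. Set
\[
d(t)=\sum_{i=0}^N\delta_it^i,\qquad H_j=\sum_{i\gge j}\delta_it^{i-j}.
\]
Let $U_{N,m}$ and $W_{N,m}$ be the free $S$-submodules of $S[t]$ with ordered bases
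\[
1,t,\dots,t^{m-2},H_{N-m+1},\dots,H_1\qquad\text{and}\qquad1,t,\dots,t^{m-1},H_{N-m},\dots,H_1 .
\]
Multiplication by $x-t$ modulo $d(t)$ defines a pencil $M_{N,m}$ from $U_{N,m}$ to $W_{N,m}$:
\beq\label{eq standard}
t^i\mapsto xt^i-t^{i+1},\qquad H_j\mapsto xH_j-H_{j-1}+\delta_{j-1}.
\eeq
On the right, $H_0$ is replaced by zero and $H_{N-m+1}$ is expanded in $1,\dots,t^{m-1}$. This is a companion pencil of the type studied in \cite{DLPV}.

After inverting $\delta_N$, both modules become $S[\delta_N^{-1}][t]/\langle d\rangle$. The two bases are triangular with respect to $1,\dots,t^{N-1}$, with determinants $\delta_N^{N-m+1}$ and $\delta_N^{N-m}$. Therefore $\det M_{N,m}=d(x)$.

Specializing the $\delta_i$ in the matrix of $M_{N,m}$, we obtain a complex pencil $M_{N,m}[d]$ for every polynomial $d$ of degree at most $N$. Two properties are visible from \eqref{eq standard}.
\begin{itemize}
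\item The pencil $M_{N,N}[d]$ has corank at most one at every point of $\mathbb P^1$. So for $d\ne0$ it has one elementary divisor for each root of $d$, and an infinite one of degree $N-\deg d$ if this number is positive.
\item The pencil $M_{N,m}[0]$ is the direct sum of the singular Kronecker blocks of sizes $m\times(m-1)$ and $(N-m)\times(N-m+1)$.
\end{itemize}

\begin{prop}\label{prop block}
For every $d$ and $0\lle l\lle N$, the $l$-th exterior power of the target space of $M_{N,m}[d]$ is isomorphic to $\mc R^{m-l}_{N,l}(d)$. The isomorphism identifies $\bT_{M_{N,m}[d]}(x,z)$ with the multiplication by $g(x)f(z)$.
\end{prop}
\begin{proof}
Let $R=\C[f_0,\dots,f_l,g_0,\dots,g_{N-l}]$, graded as in Section \ref{sec O}. Make it an $S$-algebra by $d=fg$, and put $F=\Lambda^l_SW_{N,m}$. It suffices to construct an $S$-linear isomorphism $F\to R^{m-l}$ which takes $\bT$ to $g(x)f(z)$, and then to specialize.

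If $l=0$, then $R^m=f_0^mS$ and $\bT=d(x)$. If $l=N$, then $R^{m-N}=g_0^{N-m}S$ and $\bT=d(z)$. In both cases the claim is clear, so let $0<l<N$.

Write $f=f_l\prod_{i\lle l}(x-t_i)$ and $g=g_{N-l}\prod_{i>l}(x-t_i)$. This embeds $R$ in the field $\C(f_l,g_{N-l},t_1,\dots,t_N)$. Define an $S$-linear map from $F$ to this field by
\[
\Phi(u_1\wedge\dots\wedge u_l)=f_l^{m-l}\,\frac{\det(u_i(t_j))_{i,j=1}^l}{\prod_{1\lle i<j\lle l}(t_j-t_i)}.
\]
Since $d(t_j)=0$, the map $\Phi$ takes $\bT(x,z)$ to the multiplication by
\[
d(x)\prod_{j=1}^l\frac{z-t_j}{x-t_j}=g(x)f(z).
\]

First invert $\delta_N=f_lg_{N-l}$. We have
\[
S[\delta_N^{-1}]=\C[\delta_N^{\pm1}][t_1,\dots,t_N]^{\fkS_N},\qquad
R^{m-l}[\delta_N^{-1}]=f_l^{m-l}\,\C[\delta_N^{\pm1}][t_1,\dots,t_N]^{\fkS_l\times\fkS_{N-l}}.
\]
It is classical that $\C[t_1,\dots,t_N]^{\fkS_l\times\fkS_{N-l}}$ is free over $\C[t_1,\dots,t_N]^{\fkS_N}$, with a basis of Schur polynomials
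\[
\frac{\det(t_j^{n_i})_{i,j=1}^l}{\prod_{1\lle i<j\lle l}(t_j-t_i)},\qquad0\lle n_1<\dots<n_l<N,
\]
c.f.\ \cite{LT}. So $\Phi$ maps $F[\delta_N^{-1}]$ isomorphically onto $R^{m-l}[\delta_N^{-1}]$.

Next invert $\delta_0=f_0g_0$ and use the variable $\tau=1/t$. Modulo $d(t)$ we have $H_j\equiv-\sum_{i<j}\delta_i\tau^{j-i}$. Hence $u\mapsto\tilde u=\tau^{m-1}u$ sends the basis of $W_{N,m}$ to polynomials in $\tau$ of degrees $0,1,\dots,N-1$, with leading coefficients $1$ or $-\delta_0$. Apply the previous paragraph to the reversed polynomials $\tau^Nd(1/\tau)$, $\tau^lf(1/\tau)$, $\tau^{N-l}g(1/\tau)$. It shows that
\[
u_1\wedge\dots\wedge u_l\mapsto f_0^{m-l}\,\frac{\det(\tilde u_i(1/t_j))_{i,j=1}^l}{\prod_{1\lle i<j\lle l}(1/t_j-1/t_i)}
\]
maps $F[\delta_0^{-1}]$ isomorphically onto $R^{m-l}[\delta_0^{-1}]$. Since $f_0=\pm f_lt_1\cdots t_l$, this map is $\pm\Phi$.

Finally, $F$ is free over $S$, and $\delta_0$, $\delta_N$ are coprime both in $S$ and in $R$. Therefore
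\[
F=F[\delta_0^{-1}]\cap F[\delta_N^{-1}],\qquad R^{m-l}=R^{m-l}[\delta_0^{-1}]\cap R^{m-l}[\delta_N^{-1}].
\]
So $\Phi$ maps $F$ isomorphically onto $R^{m-l}$.
\end{proof}

\subsection{The module}
We use Kronecker's theorem \cite[Chapter XII]{G}. It says that, up to $M\mapsto PMP'$, a pencil is determined by its minimal indices and its finite and infinite elementary divisors.

\begin{proof}[Proof of Theorem \ref{thm module}]
First let $\mc L=L$. For $\gamma\ne0$ put $m=k_1$. We claim that $M$ is equivalent to
\beq\label{eq normal}
M_{k_1,m}[d_1]\oplus M_{k_2,k_2}[d_2]\oplus\dots\oplus M_{k_r,k_r}[d_r].
\eeq

Let $\gamma\ne0$. By Lemma \ref{lem smith}, both pencils have the same finite elementary divisors. Since $E$ has corank at most one, $M$ has at most one infinite elementary divisor. Its degree must be $k-\deg\gamma=k_1-\deg d_1$. This proves the claim for $\gamma\ne0$.

Let $\gamma=0$, so that $q_1=q_2$ and $\varphi=\psi$. By Lemma \ref{lem smith}, the pencil $M(x)$ has corank one over $\C(x)$. So it has one minimal index for rows and one for columns. Since $E$ also has corank one, there are no infinite elementary divisors. Thus the regular part has invariant factors $d_2,\dots,d_r$, and the two singular blocks together have size $k_1\times k_1$.

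The covector $\xi_s\mapsto\ell_s(x)$, see \eqref{eq m}, sends $M(x)c$ to $\varphi c_k-\psi c_0=0$. Dividing it by $\gcd(\ell_1,\dots,\ell_k)$, we see that the minimal index for rows is $m-1$. The claim follows.

The equivalence can be chosen with $\det(PP')=1$. For $\gamma\ne0$ this is automatic, as both determinants equal $\gamma$. For $\gamma=0$, multiply the rows of the $m\times(m-1)$ block by a scalar and divide its columns by the same scalar. This preserves the pencil and multiplies $\det(PP')$ by that scalar. The theorem for $\mc L=L$ now follows from \eqref{eq equiv}, Proposition \ref{prop block}, and Section \ref{sec O}.

\medskip

Now let $q_1=q_2$ and consider $L^\sing=\Lambda(\im E)$. We keep $k_1$ and $m$ as they were for $L$. We have to show that passing to $L^\sing$ lowers each of them by one. The coefficient of $x$ is invertible in all blocks of \eqref{eq normal} except the first. So it suffices to consider the block $M_{N,m}[d]$ with $\delta_N=0$.

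Let $m\gge2$. By \eqref{eq standard}, the image of the coefficient of $x$ is spanned by all basis vectors except $t^{m-1}$. Omitting $t^{m-2}$ from the source and $t^{m-1}$ from the target gives a subpencil, which is $M_{N-1,m-1}[d]$. Both pencils have determinant $d$. Hence for $d\ne0$, formula \eqref{eq T} shows that $\bT_{M_{N,m}[d]}$ restricts to $\bT_{M_{N-1,m-1}[d]}$. By continuity the same holds for $d=0$, and Proposition \ref{prop block} applies.

Let $m=1$ and $d\ne0$. Then $N=1$, the image in question is zero, and the claim is trivial.

Let $m=1$ and $\gamma=0$; this is case (iii). A non-zero constant covector annihilates $M(x)$, hence also $E$. So $\im M(x)=\im E=W^0$ for generic $x$. The identity
\[
\bT(x,z)\,\Lambda(M(x))=\det M(x)\,\Lambda(M(z))=0
\]
then shows that $\bT(x,z)$ vanishes on $\Lambda W^0$.
\end{proof}

\subsection{The algebra}
In the next proposition $d_1,\dots,d_r$ are any monic polynomials such that $d_{i+1}$ divides $d_i$. We put $k_i=\deg d_i$, $K=\sum k_i$, and $\mu_j=\#\{i\mid k_i\gge j\}$.

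Let $\pi=(\pi_1,\dots,\pi_r)$ be an ordered partition of $\{1,\dots,K\}$ with $|\pi_i|=k_i$. Let $J_\pi\subset\C[\bm w]$ be the ideal generated by the coefficients of $w_{\pi_i}(x)-d_i(x)$, $i=1,\dots,r$. Thus $\C[\bm w]/J_\pi$ is the tensor product of the splitting algebras of the $d_i$. When all $d_i$ are powers of $x$, the following statement is essentially contained in \cite{GP,BG}.

\begin{prop}\label{prop tanisaki}
We have $J(\bm d)=\bigcap_\pi J_\pi$ and $\dim\mc C(\bm d)=K!/\prod_j\mu_j!$. The dimension of $\mc C(\bm d)^{\fkS_l\times\fkS_{K-l}}$ is the coefficient of $q^l$ in $\prod_j(1+q+\dots+q^{\mu_j})$.
\end{prop}
\begin{proof}
Put $J'(\bm d)=\bigcap_\pi J_\pi$. A subset $I$ of size $K-s$ contains at least $r-s$ of the sets $\pi_i$. The product of any $r-s$ of the $d_i$ is divisible by $\Delta_s$. Hence $J(\bm d)\subset J'(\bm d)$. For the first two statements it remains to show that
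\beq\label{eq bounds}
\dim\C[\bm w]/J(\bm d)\lle\frac{K!}{\prod_j\mu_j!}\lle\dim\C[\bm w]/J'(\bm d).
\eeq
We use induction on $K$, the case $K=0$ being trivial.

Order the roots $a_1,\dots,a_{k_1}$ of $d_1$ so that $d_i=\prod_{j\lle k_i}(x-a_j)$ for all $i$. For $1\lle j\lle k_1$, put $p=\mu_j$, and let $\bm d^{(j)}$ be obtained from $\bm d$ by dividing $d_p$ by $x-a_j$. Since $k_{p+1}<j$, the divisibility conditions are preserved. In the conjugate partition, one part equal to $p$ is lowered by one. So the middle term of \eqref{eq bounds} for $\bm d^{(j)}$ is $\mu_j(K-1)!/\prod_i\mu_i!$. The sum of these numbers over $j$ is $K!/\prod_i\mu_i!$.

Set $\rho_j=\prod_{i<j}(w_K-a_i)$. For any quotient $C$ of $\C[\bm w]$, we have surjections
\[
\theta_j:\C[w_1,\dots,w_{K-1}]\to\rho_jC/\rho_{j+1}C,\qquad u\mapsto\rho_ju .
\]
By induction, \eqref{eq bounds} follows from two claims.
\begin{itemize}
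\item[(a)] For $C=\C[\bm w]/J(\bm d)$, we have $\rho_{k_1+1}=0$ and $\ker\theta_j\supset J(\bm d^{(j)})$.
\item[(b)] For $C=\C[\bm w]/J'(\bm d)$, we have $\ker\theta_j\subset J'(\bm d^{(j)})$.
\end{itemize}

We prove (a). Let $I\subset\{1,\dots,K-1\}$ have size $K-1-s$. The relations for $I$ and $I\cup\{K\}$ say that in $C[x]$,
\[
w_I=\Delta_{s+1}h\quad\text{for some }h,\qquad d_{s+1}\text{ divides }(x-w_K)h.
\]
For $s=0$, comparing degrees gives $d_1=(x-w_K)h$. Hence $\rho_{k_1+1}=d_1(w_K)=0$.

If $s<p$, the relation of $\bm d^{(j)}$ for $I$ requires $\Delta_s/(x-a_j)$ to divide $w_I$. This holds modulo $w_K-a_j$, because $\Delta_s$ divides $(x-w_K)w_I$. So the corresponding generators lie in $\ker\theta_j$.

If $s\gge p$, the relation requires $\Delta_s$ to divide $w_I$. Since $x-w_K$ divides $d_{s+1}(x)-d_{s+1}(w_K)$, the polynomial $d_{s+1}(x)$ divides $d_{s+1}(w_K)h$. Since $k_{s+1}<j$, the element $d_{s+1}(w_K)$ divides $\rho_j$. Hence $\Delta_s$ divides $\rho_jw_I$, and the corresponding generators again lie in $\ker\theta_j$.

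We prove (b). Let $\pi'$ be a partition for $\bm d^{(j)}$, and let $\pi$ be obtained by adding $K$ to its $p$-th part. The algebra $C_\pi=\C[\bm w]/J_\pi$ is free over $\C[w_K]/\langle d_p(w_K)\rangle$, as one sees by adjoining the roots one at a time. Moreover, $\rho_{j+1}$ divides $d_p(w_K)$. Hence multiplication by $\rho_j$ is an isomorphism
\[
\C[w_1,\dots,w_{K-1}]/J_{\pi'}=C_\pi/\langle w_K-a_j\rangle\longrightarrow\rho_jC_\pi/\rho_{j+1}C_\pi .
\]
Since $C_\pi$ is a quotient of $C$, we get $\ker\theta_j\subset J_{\pi'}$. This proves (b) and \eqref{eq bounds}.

\medskip

Now regard $a_1,\dots,a_{k_1}$ as variables. The algebras $\mc C(\bm d)$ are the fibers of a finitely generated $\C[a_1,\dots,a_{k_1}]$-module, and their dimension is constant. So this module is locally free, and the dimension of the space of invariants is constant as well.

Take the $a_j$ distinct. There are $K!/\prod_j\mu_j!$ points $\bm w$ in which each $a_j$ occurs $\mu_j$ times, and each of them is a zero of some $J_\pi$. By the dimension count, $\mc C(\bm d)$ is the algebra of functions on these points. Their $\fkS_l\times\fkS_{K-l}$-orbits correspond to the sequences $(n_j)$ with $0\lle n_j\lle\mu_j$ and $\sum n_j=l$.
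\end{proof}

For $\gamma\ne0$, fix $x_0$ with $\gamma(x_0)\ne0$ and set $A=EM(x_0)^{-1}\in\End(W)$. Then $M(x)=(1+(x-x_0)A)M(x_0)$, so
\beq\label{eq A}
\bT(x,z)=\gamma(x)\,\Lambda\Big(\frac{1+(z-x_0)A}{1+(x-x_0)A}\Big),\qquad\det\big(1+(x-x_0)A\big)=\frac{\gamma(x)}{\gamma(x_0)}.
\eeq

\begin{proof}[Proof of Theorem \ref{thm algebra}]
The substitution \eqref{eq mobius} respects products and divisibility. So in (i) and (ii) we may assume $\epsilon=0$. After rescaling $\bT$, we may also assume that $d_1$ is monic.

Normalize all $f^{(i)}$ and $g^{(i)}$ in \eqref{eq module} to be monic. Then $\mc B_l$ is generated by the coefficients of $\prod_if^{(i)}$ and $\prod_ig^{(i)}$. We obtain a surjection
\[
\C[\bm w]^{\fkS_l\times\fkS_{K-l}}\to\mc B_l,\qquad\prod_{j\lle l}(x-w_j)\mapsto\prod_if^{(i)}(x),\qquad\prod_{j>l}(x-w_j)\mapsto\prod_ig^{(i)}(x).
\]
Given $\pi$, put $l_i=|\pi_i\cap\{1,\dots,l\}|$. The algebra $\bigotimes_i\mc O_{k_i,l_i}(d_i)$ is the ring of invariants of $\prod_i(\fkS_{l_i}\times\fkS_{k_i-l_i})$ in $\C[\bm w]/J_\pi$. Hence an element of $\C[\bm w]^{\fkS_l\times\fkS_{K-l}}$ acts by zero on this summand of \eqref{eq module} if and only if it lies in $J_\pi$. Every summand arises from some $\pi$. Parts (i) and (ii) now follow from Proposition \ref{prop tanisaki}.

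For (iii), note that $\mc L$ is the exterior algebra of $W$ or of $W^0=\im A$. By \eqref{eq A}, the eigenvalues of $A$ on this $K$-dimensional space are the numbers $1/(x_0-a)$, where $a$ runs over the roots of $\gamma$, together with $\epsilon$ zeros. Choose a basis in which $A$ is triangular. Then $\bT(x,z)$ is triangular on $\mc L_l$, and its diagonal entries correspond to the $l$-element subsets of the basis. By \eqref{eq A}, the entry is $\gamma(x)y(z)/y(x)$, where $y$ has the finite roots in the subset as its roots. Counting subsets gives (iii).

The algebra \eqref{eq module} is Frobenius. In a Frobenius algebra the annihilator of an ideal is dual to the quotient by that ideal. This gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
If $L$ is not interlacing, then $r=1$. By Theorem \ref{thm module}, $\mc L_l$ is the regular representation of the Frobenius algebra $\mc B_l=\mc O_{K,l}(\gamma)$. This implies (ii)--(v).

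Let $r\gge2$. Then $\mu_1\gge2$, so $\dim\mc B_l<\binom Kl=\dim\mc L_l$ by Theorem \ref{thm algebra}(ii). Thus (ii) and (iii) fail.

Let $a$ be a root of $d_2$, hence also of $d_1$. List the $K$ roots of $d_1,\dots,d_r$, including the infinite ones. Since $0<l<K$, we can choose $l$ of them which include a given copy of $a$ in $d_1$ and omit a given copy of $a$ in $d_2$. Exchanging the two copies gives another choice with the same $y$. Therefore two different summands of \eqref{eq module} contain eigenvectors with the same eigenvalue, and (iv) fails. The projection onto one of these summands commutes with $\mc B_l$. It does not belong to $\mc B_l$, since it is not a scalar on that eigenspace. So (v) fails.
\end{proof}

\section{Bethe vectors}\label{sec BV}

\subsection{A formula for Bethe vectors}
Set
\[
p_s(t)=\prod_{i<s}(t-\beta_i)\prod_{i>s}(t-\alpha_i),\qquad\kappa_s(t)=\prod_{i\lle s}(t-\beta_i)\prod_{i>s}(t-\alpha_i).
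\]
Let $\kappa=(\kappa_0,\dots,\kappa_k)$ and $G=\gcd(\kappa_0,\dots,\kappa_k)$. We have
\[
\kappa_0=\varphi,\qquad\kappa_k=\psi,\qquad\kappa_{s-1}=(t-\alpha_s)p_s,\qquad\kappa_s=(t-\beta_s)p_s .
\]
Expanding $\sL_{21}(t)1$ gives $\omega(t)=\sum_sh_sp_s(t)\xi_s$. It follows that
\beq\label{eq kappa}
\widetilde M(x)\kappa(t)=(t-x)\,\omega(t),\qquad e_{12}\,\omega(t)=\varphi(t)-\psi(t).
\eeq

\begin{lem}\label{lem BV}
For $y=\prod_{i=1}^l(x-t_i)$ we have
\[
\bB(y)=(-1)^l\,\frac{\omega(t_1)\cdots\omega(t_l)}{\prod_{i<j}(t_j-t_i)}.
\]
This vector is non-zero if and only if $y$ is coprime to $G$ and $l\lle k-\deg G$.
\end{lem}
\begin{proof}
Take $c=\kappa(t)$ in Lemma \ref{lem exchange}. The lower left entry gives
\[
\sL_{21}(x)\,\omega(t)=-\frac{t-x+1}{t-x}\,\omega(t)\,\sL_{21}(x).
\]
Together with $\sL_{21}(x)1=-\omega(x)$, this proves the formula by induction on $l$.

Let $\phi_i$ be the divided difference at $t_1,\dots,t_i$. Then $\phi_1,\dots,\phi_l$ is a basis of $(\C[t]/\langle y\rangle)^*$, and
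\beq\label{eq divided}
\bB(y)=(-1)^l\phi_1(\omega)\cdots\phi_l(\omega).
\eeq
This holds also when $y$ has multiple roots. Hence $\bB(y)\ne0$ if and only if the $p_s$ span $\C[t]/\langle y\rangle$.

Let $V$ be the span of the $\kappa_s$ and $V'$ the span of the $p_s$. Since $\kappa_{s-1}-\kappa_s=h_sp_s$, the space $V'$ consists of the elements of $V$ of degree less than $k$. Since $tp_s=\kappa_s+\beta_sp_s$, we have $tV'\subset V$. Let $u\in V$ be monic of minimal degree. Then $u,tu,\dots,t^{k-\deg u}u$ lie in $V$ and form a basis of it. So $u=G$, and $V'$ is the space of multiples of $G$ of degree less than $k$. The criterion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm BA}}
A number $a$ is a root of $G$ if and only if $\beta_i=a=\alpha_j$ for some $i<j$. Moreover, $G$ divides $\gamma=q_1\kappa_0-q_2\kappa_k$. If a divisor $y$ of $\gamma$ is coprime to $G$, then $yG$ divides $\gamma$, so $\deg y\lle k-\deg G$. Thus (i) follows from Lemma \ref{lem BV}.

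Let $y$ divide $\gamma$ and let $\phi\in(\C[t]/\langle y\rangle)^*$. Then $\phi(\kappa)\in U$, and \eqref{eq kappa} gives
\[
M(z)M(x)^{-1}\phi(\omega)=\phi\Big(\frac{t-z}{t-x}\,\omega\Big).
\]
By \eqref{eq divided}, we get $\bT(x,z)\bB(y)=\gamma(x)\frac{y(z)}{y(x)}\bB(y)$. If $q_1=q_2$, then $\phi(\omega)\in W^0$ by \eqref{eq kappa}, so $\bB(y)$ is singular. Both facts are well known, see \cite[Section 2.5]{LM}.

We prove (ii). Outside the exceptional case take $\mc L=L$ for $q_1\ne q_2$ and $\mc L=L^\sing$ for $q_1=q_2$. Then $\epsilon=0$. If $L$ is cyclic, Theorems \ref{thm algebra} and \ref{thm criterion} show that the eigenspaces in $\mc L$ are one-dimensional and correspond to the monic divisors of $\gamma$. By (i) and \eqref{eq cyclic}, they are spanned by the Bethe vectors. If $L$ is not cyclic, then $G$ has a root $a$, and the on-shell vector $\bB(x-a)$ is zero.

\medskip

Now let $q_1=q_2$, $\mc L=L$, and $\epsilon=k-\deg\gamma\gge1$. Write $W=W'\oplus W_\infty$, where $A$ is invertible on $W'$ and nilpotent on $W_\infty$. Then $\dim W_\infty=\epsilon$ and $\dim\ker A=1$.

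For $0\lle i<\epsilon$ the coefficient of $t^{k-i}$ in $\kappa(t)$ lies in $U$. By \eqref{eq kappa}, $M(x)$ maps it to $\omega_{i+1}-x\omega_i$, where $\omega_0=0$. Hence
\[
A(\omega_{i+1}-x_0\omega_i)=-\omega_i,\qquad0\lle i<\epsilon.
\]
Since $\omega_1=\sum_sh_s\xi_s\ne0$, the vectors $\omega_1,\dots,\omega_j$ form a basis of $\ker A^j$ for $j\lle\epsilon$. Note that $e_{21}$ is the multiplication by $\omega_1$.

We prove (iii). Let $v\in L_l$ be an eigenvector associated to $y$, and put $j=l-\deg y$. By \eqref{eq A}, $v\in\Lambda^{l-j}W'\otimes\Lambda^jW_\infty$. If $j=0$, then $\omega_1v\ne0$. Since $\omega_1^2=0$, the vector $v$ is not in $e_{21}L$.

Let $j>0$. For $X\in\End(W)$, denote by $D(X)$ its extension to an even derivation of $\Lambda W$. By \eqref{eq A},
\[
\log\frac{\bT(x_0,x_0+\tau)}{\gamma(x_0)}=\sum_{i\gge1}\frac{(-1)^{i-1}}{i}\,D(A^i)\,\tau^i .
\]
So all $D(A^i)$, $i\gge1$, lie in the image of the Bethe algebra. Let $A_\infty$ be equal to $A$ on $W_\infty$ and to zero on $W'$. It is a polynomial in $A$ without constant term. Hence the nilpotent operators $D(A_\infty^i)$ also lie in that image, and they annihilate $v$.

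Their common kernel in $\Lambda^jW_\infty$ is the eigenspace of $\Lambda(1+\tau A_\infty)$. The pencil $1+xA_\infty$ on $W_\infty$ is equivalent to $M_{\epsilon,\epsilon}[1]$, and $\mc O_{\epsilon,j}(1)$ is a Frobenius algebra. By Proposition \ref{prop block}, this eigenspace is one-dimensional. So it is spanned by $\omega_1\cdots\omega_j$. Therefore $v$ is a multiple of $\omega_1$ in $\Lambda W$, which proves (iii).

We prove (iv). If $L$ is cyclic, then $\bB(y)$ is a non-zero eigenvector in $\Lambda W'$. By \eqref{eq A}, for $0\lle j\lle\epsilon$ the vector $\omega_1\cdots\omega_j\bB(y)$ is a non-zero eigenvector in $L_{\deg y+j}$ associated to $y$. By Theorems \ref{thm algebra} and \ref{thm criterion} there are no other weight eigenvectors, up to scalars. By \eqref{eq kappa}, $\omega_i\in W^0$ for $i<\epsilon$, while $\omega_\epsilon\notin W^0$. So this vector is singular exactly when $j<\epsilon$. The statement about $e_{21}L$ follows from (iii).\qed

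\end{document}
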